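\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\k}{\Bbbk}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Df}{\mathrm{D}_{\mathrm{f}}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title{Tensor product of dualizing complexes over an excellent base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an excellent scheme with a dualizing complex. We prove that a fibre product $X\times_S Y$ of schemes with dualizing complexes has a dualizing complex as soon as it is locally noetherian, and we give a formula for it. The maps to $S$ are arbitrary, and nothing is assumed about the dimension of the product. The same holds for completed tensor products of adic rings. Neither hypothesis on $S$ can be dropped: for instance, a noetherian tensor product of two regular local rings over a third may have no dualizing complex.
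\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

All rings and DG-algebras below are commutative. DG-algebras live in non-positive cohomological degrees, and we write $H_i=H^{-i}$. The derived category of a ring or DG-algebra $A$ is $\D(A)$. The superscripts $+,-,\mathrm{b}$ are the usual boundedness conditions, and the subscript $\mathrm{f}$ means that each cohomology module is finitely generated over $H_0(A)$. Dualizing complexes are considered only over noetherian rings. A complex on a locally noetherian scheme is called dualizing if it is so on every affine open set.

Suppose that $A$ and $B$ are algebras over a ring $\k$, with dualizing complexes $R_A$ and $R_B$. Does $C=A\otimes_{\k}B$ have a dualizing complex? If one factor is essentially of finite type over $\k$, it does, by \cite{RD}. Shaul \cite{Sh1} removed the finite type condition when $\k$ is a field: if $C$ is noetherian of finite Krull dimension, then $R_A\otimes_{\k}R_B$ is dualizing. He also proved an adic version. In \cite[Theorem 4.4]{Sh2} he treated derived tensor products over a Gorenstein base, for DG-algebras essentially of finite type and of finite flat dimension. The transfer of the Gorenstein property to noetherian tensor products is known under flatness hypotheses \cite{TY,Ta}. Here we answer the question for arbitrary structure maps.

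Section 1 shows that the noetherian property of $C$ has strong consequences. It forces $C$ to have finite Krull dimension when $\k,A,B$ do (Proposition \ref{prop:dim}), so the dimension hypothesis for rings in \cite{Sh1} is redundant. More importantly, if $\k$ is quasi-excellent of finite dimension and $A,B$ have dualizing complexes, it forces all the modules $\Tor^{\k}_i(A,B)$ to be finitely generated over $C$ (Theorem \ref{thm:tor}). The proof combines the rigidity of Tor over regular rings with Gabber's weak local uniformization.

The main result, Theorem \ref{thm:main}, is in Section 2. It says that \emph{if $\k$ is excellent and has a dualizing complex, then $C$ has a dualizing complex if and only if it is noetherian}, and that in this case
\[
\RHom_{A\Lot_{\k}B}(C,\,R_A\sq R_B)
\]
is one. Here $\sq$ is the cotensor product over $\k$, which is the ordinary tensor product if $\k$ is a field. The base may be, for example, any algebra essentially of finite type over a field, over $\mathbb{Z}$, or over a complete noetherian local ring. If $A$ is flat over $\k$, excellence is not needed. The version for schemes is Corollary \ref{cor:schemes}.

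In Section 3 we prove the corresponding result for affine formal schemes (Theorem \ref{thm:adic}). Only the completed tensor product is assumed to be noetherian, and weak proregularity, the main tool in the adic part of \cite{Sh1}, is not required.

One might hope for the same theorem over every noetherian base. Section 4 shows that this is false, and that neither hypothesis on $\k$ can be omitted. The theorem fails over a certain regular local ring which is not excellent (Theorem \ref{thm:ex1}), and over a certain excellent ring with no dualizing complex (Theorem \ref{thm:ex2}).

\section{Finiteness properties of noetherian tensor products}

We use the following standard facts on DG-algebras; see \cite{Ye2}. A DG-algebra $E$ is \emph{noetherian} if $H_0(E)$ is noetherian and $E\in\Df(E)$. In this case every $M\in\Df^-(E)$ has a \emph{pseudo-finite} semi-free resolution, that is, a bounded above one with finitely many basis elements in each degree. If $M$ is a quotient ring of $H_0(E)$, the resolution can be taken to be a DG $E$-algebra, by adjoining variables to kill cycles. A map $E\to E'$ is \emph{flat} if $H_0(E)\to H_0(E')$ is flat and $H(E)\otimes_{H_0(E)}H_0(E')\to H(E')$ is bijective. Then $H(N\Lot_EE')\cong H(N)\otimes_{H_0(E)}H_0(E')$ for all $N$. For $E$ noetherian and $M\in\Df^-(E)$, the functor $\RHom_E(M,-)$ on $\D^+(E)$ preserves $\Df^+(E)$ and commutes with flat base change.

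In this section $\k$ is a noetherian ring, $A$ and $B$ are noetherian $\k$-algebras, and \emph{we assume that $C=A\otimes_{\k}B$ is noetherian}. Choose a DG-algebra resolution $\k\to\wt A\to A$ whose components are flat over $\k$, and put $E=A\Lot_{\k}B:=\wt A\otimes_{\k}B$. For a prime $P\subseteq C$ we denote by $\mf p,\mf q,\mf r$ its contractions to $A,B,\k$, and set
\[
L(P)=\kappa(\mf p)\otimes_{\kappa(\mf r)}\kappa(\mf q).
\]
This is a localization of a quotient of $C$. Being a noetherian tensor product of fields, it is Gorenstein \cite[Theorem 6]{TY}.

\begin{prop}\label{prop:dim}
If $\k$, $A$ and $B$ have finite Krull dimension, then so does $C$.
\end{prop}
\begin{proof}
Let $\alpha(P)$ and $\beta(P)$ be the transcendence degrees of $\kappa(\mf p)$ and $\kappa(\mf q)$ over $\kappa(\mf r)$. We recall two known facts about fields (see \cite{Sp,Va}). First, one of $\alpha(P),\beta(P)$ is finite. Otherwise $L(P)$ would be faithfully flat over $F\otimes_{\kappa(\mf r)}F$, with $F=\kappa(\mf r)(x_1,x_2,\dots)$, and this ring is not noetherian because $\Omega^1_{F/\kappa(\mf r)}$ has infinite rank. Second, $\dim L(P)\le\alpha(P)$, since $L(P)$ is integral over a localization of a polynomial ring over $\kappa(\mf q)$ in $\alpha(P)$ variables. Likewise $\dim L(P)\le\beta(P)$. Using systems of parameters of $A_{\mf p}$ and $B_{\mf q}$, we get
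\[
\opn{ht}P\le\dim A+\dim B+\min(\alpha(P),\beta(P)).
\]
Let $P_0\subseteq P$ be a minimal prime, and say $\alpha(P_0)<\infty$. The dimension inequality \cite[Theorem 15.5]{Ma}, which requires no finite generation, applied to $\k/\mf r_0\subseteq A/\mf p_0$ gives $\alpha(P)\le\alpha(P_0)+\dim\k$. As $C$ has finitely many minimal primes, $\opn{ht}P$ is bounded.
\end{proof}

\subsection{The case of a regular base}

We begin with a local criterion of flatness which gives some information even when the source is not known to be noetherian.

\begin{lem}\label{lem:flat}
Let $U\to U'$ be a map of DG-algebras. Assume that $S=H_0(U)$ is noetherian, that $U'$ is noetherian, and that $S'=H_0(U')$ is local, with maximal ideal lying over $P\subseteq S$. Assume that $\kappa(P)\Lot_UU'$ has homology only in degree $0$. Then $S_P\to S'$ is faithfully flat, and $H_1(U)\otimes_SS'\to H_1(U')$ is surjective. If $U$ is noetherian, then $U\to U'$ is flat.
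\end{lem}
\begin{proof}
Put $X=S\Lot_UU'$, and consider the truncation triangle $Y\to X\to H_0(X)=S'$. Since $\kappa(P)\Lot_SX$ has homology only in degree $0$, we get $\Tor^S_1(\kappa(P),S')=0$. So $S_P\to S'$ is faithfully flat, by the usual local criterion, and therefore $\kappa(P)\Lot_SY=0$. By Nakayama's lemma, the first nonzero homology module of $Y$, if there is one, is not finitely generated over $S'$.

Now $H_1(Y)=H_1(X)$ is the cokernel of $H_1(U)\otimes_SS'\to H_1(U')$. It is finitely generated, hence zero. If $U$ is noetherian, then $S$ has a pseudo-finite resolution over $U$, so all the $H_i(X)$ are finitely generated and $Y=0$. Then $M\Lot_UU'\cong M\otimes_SS'$ for every $S$-module $M$. Applying $-\Lot_UU'$ to the truncation triangles of $U$ gives $H_i(U)\otimes_SS'\cong H_i(U')$.
\end{proof}

By \cite[Theorem 1.1]{AFH}, a local map from a noetherian local ring to a complete noetherian local ring has a \emph{Cohen factorization}: it is a flat local map of noetherian rings with regular closed fibre, followed by a surjection.

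\begin{lem}\label{lem:cohen}
Assume that $\k$ is regular, and let $P\in\Spec C$. There are a map of DG-algebras $E\to E'$, a regular local $\k$-algebra $Q$, and nonzero quotient rings $M,N$ of $Q$, such that:
\begin{enumerate}
\item $H_i(E')\cong\Tor^Q_i(M,N)$ for all $i$. In particular $E'$ is noetherian and $C'=H_0(E')=M\otimes_QN$ is local.
\item The maximal ideal of $C'$ lies over $P$, and $\kappa(P)\Lot_EE'\cong\kappa(P)$.
\item If $A_{\mf p}$ and $B_{\mf q}$ are Cohen--Macaulay, then so are $M$ and $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A'$ be the completion of $A_{\mf p}$, and let $\k_{\mf r}\to K\to A'$ be a Cohen factorization. The ring $K$ is regular. Lift a regular system of parameters of $K/\mf rK$ to $K$. This defines a map $\k[y]=\k[y_1,\dots,y_n]\to K$, which is flat by the fibrewise criterion. Let $D$ be the localization of $K\otimes_{\k}B$ at the kernel of its map to $\kappa(P)$, and put $\mf j=(\mf q,y)\subseteq B[y]$. Then $D$ is flat over $B[y]$, and $D/\mf jD$ is a local ring of $L(P)$, with residue field $\kappa(P)$.

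The $\mf j$-adic completion of $D$ is a noetherian local ring, because $\mf j$ is finitely generated and $D/\mf jD$ is noetherian and local. It is flat over $B[y]$, since over a noetherian ring adic completion preserves flatness \cite[Theorem 0.1]{Ye1}. Let $N$ be its completion at the maximal ideal. Then $N$ is flat over $B[y]$, and
\[
(D/\mf jD)\Lot_DN\cong(B[y]/\mf j)\Lot_{B[y]}N\cong N/\mf jN
\]
is the completion of the Gorenstein local ring $D/\mf jD$. It follows that $\kappa(P)\Lot_DN\cong\kappa(P)$, and that $N$ is Cohen--Macaulay if $B_{\mf q}$ is.

Let $\wt A'$ be a semi-free DG-algebra resolution of $A'$ over $\wt A\otimes_{\k}K$, and consider
\[
E=\wt A\otimes_{\k}B\longrightarrow\wt A'\otimes_{\k}B\longrightarrow E':=\wt A'\otimes_KN.
\]
The first map is a derived base change of $A\to A'$, and the second is a derived base change of $K\otimes_{\k}B\to N$. Extension of scalars along each of them takes $\kappa(P)$ to $\kappa(P)$, and the map $C\to\kappa(P)$ factors through the residue field of $N$. This gives (2).

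Finally, take a Cohen factorization $K\to Q\to N$ and set $M=A'\otimes_KQ$. Then $Q$ is regular and $H_i(E')=\Tor^K_i(A',N)\cong\Tor^Q_i(M,N)$. The map $A'\to M$ is flat with regular closed fibre, so $M$ is Cohen--Macaulay if $A_{\mf p}$ is.
\end{proof}

The next lemma is the heart of this section. It uses two classical results. The first is the rigidity theorem of Auslander and Lichtenbaum \cite{Li}: for finitely generated modules over a regular local ring, the vanishing of $\Tor_1$ implies that of all higher $\Tor_i$. The second is the acyclicity lemma \cite[Lemme I.1.8]{PS}: a complex $0\to G_s\to\dots\to G_0$ of finite free modules over a noetherian local ring of depth at least $s$ has no homology in positive degrees, provided that this homology has finite length.

\begin{lem}\label{lem:regular}
Let $\k$ be a regular domain, and let $A,B$ be domains containing $\k$. Assume that $A_a$ and $B_b$ are Cohen--Macaulay for some nonzero $a\in A$, $b\in B$. Assume also that $\Tor^{\k}_i(A/aA,B)$ and $\Tor^{\k}_i(A,B/bB)$ are finitely generated over $C$ for all $i$ and all nonzero $a,b$. Then $T_i=\Tor^{\k}_i(A,B)$ is finitely generated over $C$ for all $i$.
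\end{lem}
\begin{proof}
Let $F$ be the fraction field of $\k$. Note that $T_i\otimes_{\k}F=0$ for $i\ge1$.

\emph{Step 1. For every $P$, in the notation of Lemma \ref{lem:cohen},}
\begin{equation}\label{eq:local}
T_i\otimes_CC'\cong\Tor^Q_i(M,N).
\end{equation}
By Lemma \ref{lem:flat}, $C'$ is faithfully flat over $C_P$, and $H_1(E')$ is a quotient of $T_1\otimes_CC'$. Thus $H_1(E')\otimes_{\k}F=0$. Rigidity over the local rings of $Q\otimes_{\k}F$ gives $H_i(E')\otimes_{\k}F=0$ for all $i\ge1$.

For a $\k$-module $V$ consider the natural map
\[
\phi_V:H(E\Lot_{\k}V)\otimes_CC'\to H(E'\Lot_{\k}V).
\]
It is bijective when $V=\k/(t)$ with $t\ne0$. Indeed, if $t\notin P$, both sides vanish. If $t\in P$, we apply Lemma \ref{lem:flat} to the map between the Koszul DG-algebras on $t$ over $E$ and over $E'$. Its fibre at $P$ is $\kappa(P)\Lot_EE'$, and its source is noetherian, having homology $\Tor^{\k}(A/tA,B)$. Passing to the filtered colimit, $\phi_{F/\k}$ is bijective. For $i\ge1$ we have $H_{i+1}(E\Lot_{\k}F/\k)\cong H_i(E)$, and by the previous paragraph the same is true for $E'$. This proves \eqref{eq:local}. By faithfully flat descent, $(T_i)_P$ is finitely generated over $C_P$.

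\emph{Step 2. There are nonzero $a,b$ such that, for $f=a\otimes b$, we have $(T_i)_f=0$ for all $i\ge1$.}
Choose $a,b$ with $A_a$ and $B_b$ Cohen--Macaulay. After multiplying $a$ by a nonzero element of $\k$, we may assume that $f$ lies in every minimal prime of $C$ whose contraction to $\k$ is nonzero. Suppose the claim fails, and let $P\not\ni f$ be minimal in $\bigcup_{i\ge1}\opn{Supp}T_i$. Then $\mf r\ne0$, so $P$ is not a minimal prime of $C$. By going down, there is a prime of $C'$ lying over a prime strictly contained in $P$. Let $\mf n$ be its preimage in $Q$. By \eqref{eq:local}, the nonzero modules $M_{\mf n}$ and $N_{\mf n}$ are Tor-independent over $Q_{\mf n}$. Since $M$ and $N$ are Cohen--Macaulay, localizing at $\mf n$ does not change their projective dimensions, so
\[
\opn{pd}_QM+\opn{pd}_QN=\opn{pd}_{Q_{\mf n}}(M\otimes_QN)_{\mf n}\le\dim Q.
\]
For $i\ge1$ the modules \eqref{eq:local} have finite length, since $P$ is minimal and $C'/PC'=\kappa(P)$. The acyclicity lemma, applied to the tensor product of the minimal resolutions of $M$ and $N$, shows that they vanish. This contradicts the choice of $P$.

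\emph{Step 3.} Fix $i\ge1$, and let $Z_n$ be the kernel of $f^n$ on $T_i$. The kernels of $a$ and of $b$ on $T_i$ are quotients of $\Tor^{\k}_{i+1}(A/aA,B)$ and $\Tor^{\k}_{i+1}(A,B/bB)$, so each $Z_n$ is finitely generated. Multiplication by $f$ embeds $Z_{n+2}/Z_{n+1}$ in $Z_{n+1}/Z_n$. Hence the closed sets $\opn{Supp}(Z_{n+1}/Z_n)$ decrease. Their intersection is empty by Step 1, so they are empty for large $n$. By Step 2, $T_i=\bigcup_nZ_n$, and we conclude that $T_i=Z_n$ for some $n$.
\end{proof}

\subsection{The case of a quasi-excellent base}

Say that a noetherian ring satisfies $(\mathrm{CM}_0)$ if each of its quotient domains becomes Cohen--Macaulay after inverting a nonzero element. Rings with a dualizing complex and quasi-excellent rings have this property. It passes to algebras of finite type, by Noether normalization and generic freeness.

We need Gabber's weak local uniformization theorem in the following form \cite[Expos\'e VII, Th\'eor\`eme 1.1, and Expos\'e II, \S3]{ILO}. If $\k$ is a quasi-excellent domain, there are a proper surjection $V\to\Spec\k$ and a finite affine open cover $V=\bigcup V_j$, such that each map $\k\to\mathcal{O}(V_j)$ factors through a regular domain $K_j\supseteq\k$ which is of finite type and generically finite over $\k$. By the dimension inequality, $\dim K_j\le\dim\k$.

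\begin{thm}\label{thm:tor}
Let $\k$ be a quasi-excellent ring of finite Krull dimension, and let $A,B$ be noetherian $\k$-algebras satisfying $(\mathrm{CM}_0)$, such that $C=A\otimes_{\k}B$ is noetherian. Then $\Tor^{\k}_i(M,N)$ is finitely generated over $C$ for all $i$ and all finitely generated modules $M$ over $A$ and $N$ over $B$. In particular, the DG-algebra $A\Lot_{\k}B$ is noetherian.
\end{thm}
\begin{proof}
Suppose that an ideal $\mf c\subseteq\k$ kills $M$, and that the theorem holds over $\k/\mf c$. Then the conclusion holds for $M,N$, because of the spectral sequence
\[
\Tor^{\k/\mf c}_i(M,\Tor^{\k}_j(\k/\mf c,N))\Longrightarrow\Tor^{\k}_{i+j}(M,N),
\]
in which $\Tor^{\k}_j(\k/\mf c,N)$ is finitely generated over $B/\mf cB$. The same applies if $\mf c$ kills $N$. We argue by induction on $d=\dim\k$. Taking a prime filtration of $M$, we may assume that $\k$ is a domain, with fraction field $F$. By induction, the conclusion holds whenever $M$ or $N$ is killed by a nonzero element of $\k$.

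First let $\k$ be regular. If the theorem fails, choose a pair of ideals $(\mf a,\mf b)$ maximal such that the conclusion fails for $M=A/\mf a$ and $N=B/\mf b$. Prime filtrations show that both ideals are prime, and by the above they contract to zero in $\k$. By maximality, Lemma \ref{lem:regular} applies to $A/\mf a$ and $B/\mf b$, a contradiction. So the theorem holds over all regular quasi-excellent domains of dimension at most $d$.

Now let $\k$ be any domain of dimension $d$. We may assume that $M=A$ and $N=B$ are domains containing $\k$. It is enough to find, for each $i\ge1$, a nonzero $t\in\k$ which kills $H_i(E)$, since then $H_i(E)$ embeds in $\Tor^{\k}_i(A/tA,B)$.

Take $V$, $V_j$, $K_j$ as above, and let $S$ be the coordinate ring of an intersection of some of the $V_j$. It is of finite type over one of the $K_j$, say $K$. We have
\[
E\Lot_{\k}S\cong\bigl((A\Lot_{\k}K)\Lot_K(B\Lot_{\k}K)\bigr)\Lot_KS.
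\]
The assertion of the theorem is elementary when one of the two algebras is of finite type over the base: resolve its module by finite free modules over a polynomial ring. Hence $A\Lot_{\k}K$ and $B\Lot_{\k}K$ are noetherian. By the regular case and the K\"unneth spectral sequence, so is $E\Lot_{\k}K$, and by the finite type case again, so is $E\Lot_{\k}S$. For $i\ge1$ the module $H_i(E\Lot_{\k}S)$ vanishes after tensoring with $F$. Being finitely generated over $C\otimes_{\k}S$, it is killed by a nonzero element of $\k$.

Compute $G=\mathrm{R}\Gamma(V,\mathcal{O}_V)$ by the finite \v{C}ech complex of the cover. Then $H_i(E\Lot_{\k}G)$ has a finite filtration by subquotients of finite sums of modules $H_{i+m}(E\Lot_{\k}S)$ with $m\ge0$. So for $i\ge1$ it is killed by a nonzero element of $\k$. On the other hand, $G\in\Df^{\mathrm b}(\k)$, and $F\to G\otimes_{\k}F$ is a split monomorphism. Clearing denominators, multiplication by some nonzero element on $\k$ factors through $G$ in $\D(\k)$. Thus $H_i(E)$ is killed by a nonzero element of $\k$ too.
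\end{proof}

\section{Dualizing complexes over fibre products of ordinary schemes}

In this section $\k$ is a noetherian ring with a dualizing complex $R_{\k}$, which we take to be a bounded complex of injective modules.

\subsection{The cotensor product}

The operation described here is due to Murfet \cite{Mu}; we follow the terminology of Positselski \cite[Section 6]{Po}. Related products with a dualizing complex as unit occur in \cite{Sh2,BBST}. We need a version which keeps track of DG-module structures.

Let $\wt A,\wt B$ be DG $\k$-algebras, with the components of $\wt A$ flat over $\k$. Call a DG $\wt A$-module \emph{adapted} if it is bounded below and its components are injective over $\k$. If a DG-module $M$ vanishes in degrees less than $n$, embed it in a complex $U$ of divisible groups with the same property. Then $M$ embeds in $\Hom_{\mathbb Z}(\wt A,U)$, which is adapted and vanishes in degrees less than $n$. Repeating this with the cokernel and totalizing, we obtain a quasi-isomorphism $M\to J$ with $J$ adapted. For a bounded below DG $\wt B$-module $N$, put
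\[
M\sq N=M\sq_{\k}N:=\Hom_{\k}(R_{\k},J)\otimes_{\k}N.
\]
A quasi-isomorphism of adapted DG-modules is a homotopy equivalence over $\k$. Also, $\Hom_{\k}(R_{\k},J)$ is a bounded below complex of flat $\k$-modules, so tensoring with it preserves quasi-isomorphisms of bounded below complexes. We therefore get a functor
\[
\sq:\D^+(\wt A)\times\D^+(\wt B)\to\D^+(\wt A\otimes_{\k}\wt B),
\]
triangulated in each variable and compatible with restriction of scalars. A given $H^i(M\sq N)$ depends only on bounded truncations of $M$ and $N$, so truncation triangles reduce many questions to the case of modules. For modules, the actions of $H_0(\wt A)$ and $H_0(\wt B)$ on $H^i(M\sq N)$ are those given by functoriality on $\D^+(\k)\times\D^+(\k)$.

\begin{lem}\label{lem:cotensor}
Let $M\in\D^+(\wt A)$, $N\in\D^+(\wt B)$ and $E=\wt A\otimes_{\k}\wt B$.
\begin{enumerate}
\item $R_{\k}\sq N\cong N$.
\item Let $\wt A_1,\wt B_1$ be DG-algebras over $\wt A,\wt B$ which are pseudo-finite semi-free as DG-modules, and let $E_1=\wt A_1\otimes_{\k}\wt B_1$. Then in $\D(E_1)$,
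\[
\RHom_E(E_1,M\sq N)\cong\RHom_{\wt A}(\wt A_1,M)\sq\RHom_{\wt B}(\wt B_1,N).
\]
\item Let $\bar{\k}$ be a quotient of $\k$, with dualizing complex $R_{\bar\k}=\Hom_{\k}(\bar\k,R_{\k})$. If $N$ is a $\bar\k$-module, then $M\sq_{\k}N\cong\RHom_{\k}(\bar\k,M)\sq_{\bar\k}N$.
\item The functors $H^i(-\sq N)$ commute with filtered colimits of $\k$-modules.
\item Let $\wt A\to\wt A'$ be flat, with the components of $\wt A'$ flat over $\k$, and let $E'=\wt A'\otimes_{\k}\wt B$. Then the natural map $E'\Lot_E(M\sq N)\to(\wt A'\Lot_{\wt A}M)\sq N$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds since $\k\to\Hom_{\k}(R_{\k},R_{\k})$ is a quasi-isomorphism of bounded complexes of flat modules.

(2) Each component of $\Hom_{\wt A}(\wt A_1,J)$ is a finite sum of components of $J$, and this DG-module is adapted. The natural map
\[
\Hom_{\k}(R_{\k},\Hom_{\wt A}(\wt A_1,J))\otimes_{\k}\Hom_{\wt B}(\wt B_1,N)\to\Hom_E(E_1,\Hom_{\k}(R_{\k},J)\otimes_{\k}N)
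\]
is bijective, because in each degree only finitely many basis elements contribute.

For a finitely generated $\k$-module $V$, injectivity of the components of $J$ gives
\[
\Hom_{\k}(R_{\k},J)\otimes_{\k}V\cong\Hom_{\k}(\Hom_{\k}(V,R_{\k}),J).
\]
For $V=\bar\k$ the right side is $\Hom_{\bar\k}(R_{\bar\k},\Hom_{\k}(\bar\k,J))$, which proves (3). Since $\Hom_{\k}(V,R_{\k})\in\Df^{\mathrm b}(\k)$, the formula also proves (4) for $N=V$. The general case of (4) follows by filtered colimits and truncations in $N$.

(5) By truncation we may assume that $M$ is a module over $A=H_0(\wt A)$. Put $A'=H_0(\wt A')$. The map $E\to E'$ is flat, so we must show that $A'\otimes_AH^i(M\sq N)\to H^i((A'\otimes_AM)\sq N)$ is bijective. This follows from (4), since $A'$ is a filtered colimit of finite free $A$-modules.
\end{proof}

From now on, $A$ and $B$ are $\k$-algebras with dualizing complexes $R_A$ and $R_B$. As in Section 1, we write $C=A\otimes_{\k}B$ and $E=A\Lot_{\k}B=\wt A\otimes_{\k}B$. Whether or not $C$ is noetherian, we can define
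\begin{equation}\label{eq:RC}
\Omega=R_A\sq R_B\in\D^+(E),\qquad R_C=\RHom_E(C,\Omega)\in\D^+(C).
\end{equation}

\begin{lem}\label{lem:localize}
Let $\k\to\k'$, $A\to A'$, $B\to B'$ be compatible maps, each a localization or the map of an open immersion. Define $C',E',\Omega',R_{C'}$ using the induced dualizing complexes and a resolution $\wt A'$ of $A'$ over $\k'$ which receives a compatible map from $\wt A$. Then $E\to E'$ is flat and $E'\Lot_E\Omega\cong\Omega'$. If $E$ is noetherian, the induced map $C'\otimes_CR_C\to R_{C'}$ is an isomorphism.
\end{lem}
\begin{proof}
Injective $\k'$-modules are injective over $\k$, and tensor products of $\k'$-modules over $\k$ and over $\k'$ agree. So $\sq_{\k}$ and $\sq_{\k'}$ agree on complexes of $\k'$-modules, and we may assume $\k'=\k$. Compatibility with $A\to A'$ is Lemma \ref{lem:cotensor}(5), and compatibility with $B\to B'$ is clear from the definition. The last assertion is flat base change for $\RHom_E(C,-)$.
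\end{proof}

For the next lemma we use a theorem of Aoki \cite{Ao}: if $\k$ is quasi-excellent of finite Krull dimension, there is $G\in\Df^{\mathrm b}(\k)$ from which every object of $\Df^{\mathrm b}(\k)$ is obtained using shifts, finite sums, direct summands and a uniformly bounded number of cones.

\begin{lem}\label{lem:coherent}
Assume that $\k$ is excellent and $C$ is noetherian. For $M\in\Df^+(A)$ and $N\in\Df^+(B)$, every $H^i(M\sq N)$ is finitely generated over $C$.
\end{lem}
\begin{proof}
By noetherian induction, assume that the lemma holds over every proper quotient $\bar\k$ of $\k$. We may suppose that $M$ is a module and that $N=B/\mf q$ with $\mf q$ prime. The cohomology modules of $\RHom_{\k}(\bar\k,M)$ are finitely generated over $A\otimes_{\k}\bar\k$. So by Lemma \ref{lem:cotensor}(3) and truncation, the conclusion holds for every finitely generated $B$-module killed by a nonzero element of $\k$. This leaves the case where $\k$ is a domain, with fraction field $F$, and $N$ is torsion-free over $\k$.

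Put $W=H^i(M\sq N)$. For $0\ne t\in\k$, the module $W/tW$ embeds in $H^i(M\sq(N/tN))$, so it is finitely generated. It remains to find one $t\ne0$ such that $tW$ is finitely generated.

After a shift of $R_{\k}$, there is a morphism $R_{\k}\to\k$ in $\D(\k)$ which becomes invertible over $F$. For $V\in\D^+(\k)$ with injective resolution $J$, it gives
\[
u_V:V\Lot_{\k}N\to\Hom_{\k}(R_{\k},J)\Lot_{\k}N\to\Hom_{\k}(R_{\k},J)\otimes_{\k}N=V\sq N.
\]
This is a morphism of triangulated functors of $V$, and it is natural in $N$. Say that a nonzero $t\in\k$ \emph{controls} $V$ if it kills the kernel and the cokernel of $H^j(u_V)$ for all $j$.

Some element controls $R_{\k}$. Indeed, for $V=J=R_{\k}$ the second arrow is an isomorphism. The first is induced by a morphism in $\Df^{\mathrm b}(\k)$ which is invertible over $F$, and so has an inverse up to a nonzero scalar. Next, if $G\in\Df^{\mathrm b}(\k)$, then multiplication by some nonzero scalar on $G$ factors through a finite sum of shifts of $R_{\k}$, so some element controls $G$. If $t$ controls two terms of a distinguished triangle, then $t^3$ controls the third, by the proof of the five lemma. Taking for $G$ the object in Aoki's theorem, we find a single $t$ which controls all finitely generated $\k$-modules. By Lemma \ref{lem:cotensor}(4) it controls all $\k$-modules, and in particular $M$.

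Thus $tW$ lies in the image of $H^i(u_M):\Tor^{\k}_{-i}(M,N)\to W$. This map is $C$-linear by naturality, and its source is finitely generated by Theorem \ref{thm:tor}.
\end{proof}

\subsection{The dualizing complex of a fibre product}

We recall from \cite[V.3.4 and V.8]{RD} the following criterion. Let $S$ be a noetherian ring of finite Krull dimension. A complex $R\in\Df^+(S)$ is dualizing if and only if $\RHom_{S_P}(\kappa(P),R_P)$ is a shift of $\kappa(P)$ for every maximal ideal $P$.

\begin{lem}\label{lem:dualizing}
If $E$ is noetherian and $\Omega\in\Df^+(E)$, then $R_C$ is a dualizing complex over $C$.
\end{lem}
\begin{proof}
We have $R_C\in\Df^+(C)$, and $\dim C<\infty$ by Proposition \ref{prop:dim}. We check the criterion at a prime $P$. By Lemma \ref{lem:localize}, we may localize $\k,A,B$ at the contractions of $P$. Let $\kappa,\kappa_A,\kappa_B$ be their residue fields. The ring $L=L(P)=\kappa_A\otimes_{\kappa}\kappa_B$ is now a Gorenstein quotient of $C$ through which $C\to\kappa(P)$ factors. So by adjunction it suffices to prove that $\RHom_C(L,R_C)\cong\RHom_E(L,\Omega)$ is a shift of $L$. We omit shifts in what follows.

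Choose pseudo-finite semi-free DG-algebra resolutions
\[
\k\to\wt\kappa\to\kappa\qquad\text{and}\qquad\wt A\otimes_{\k}\wt\kappa\to\wt\kappa_A\to\kappa_A,
\]
and put $B_0=\wt\kappa\otimes_{\k}B$ and $E_0=\wt\kappa_A\otimes_{\k}B$. The DG-algebra $B_0$ is noetherian, the maps $\wt\kappa\to\wt\kappa_A$ and $B_0\to E_0$ are flat, and $E_0\Lot_{B_0}\kappa_B\cong L$. A DG-module with cohomology in a single degree is determined by that cohomology. Hence $\RHom_{\k}(\wt\kappa,R_{\k})\cong\kappa$ over $\wt\kappa$, and $\RHom_{\wt A}(\wt\kappa_A,R_A)\cong\kappa_A$ over $\wt\kappa_A$. Parts (1), (2) and (5) of Lemma \ref{lem:cotensor} now give isomorphisms in $\D(E_0)$:
\[
\RHom_E(E_0,\Omega)\cong\kappa_A\sq R_B\cong E_0\Lot_{B_0}(\kappa\sq R_B)\cong E_0\Lot_{B_0}\RHom_B(B_0,R_B).
\]
By adjunction and flat base change,
\begin{align*}
\RHom_E(L,\Omega)&\cong\RHom_{E_0}\bigl(E_0\Lot_{B_0}\kappa_B,\;E_0\Lot_{B_0}\RHom_B(B_0,R_B)\bigr)\\
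&\cong E_0\Lot_{B_0}\RHom_B(\kappa_B,R_B)\cong E_0\Lot_{B_0}\kappa_B\cong L.\qedhere
\end{align*}
\end{proof}

Putting the pieces together gives the main theorem.

\begin{thm}\label{thm:main}
Let $\k\to A$ and $\k\to B$ be maps of noetherian rings with dualizing complexes $R_{\k},R_A,R_B$. Assume that $\k$ is excellent, or that $A$ is flat over $\k$. Then $A\otimes_{\k}B$ has a dualizing complex if and only if it is noetherian. When it is noetherian,
\[
\RHom_{A\Lot_{\k}B}(A\otimes_{\k}B,\;R_A\sq R_B)
\]
is a dualizing complex over it. In the flat case this complex is $\RHom_{\k}(R_{\k},R_A)\Lot_{\k}R_B$.
\end{thm}
\begin{proof}
Assume that $C$ is noetherian. We verify the two hypotheses of Lemma \ref{lem:dualizing}. If $\k$ is excellent, they are Theorem \ref{thm:tor} and Lemma \ref{lem:coherent}.

If $A$ is flat, take $\wt A=A$, so that $E=C$. A bounded injective resolution $J$ of $R_A$ over $A$ is adapted. The complex $\Phi=\Hom_{\k}(R_{\k},J)$ is bounded, has $\k$-flat components, and represents $\RHom_{\k}(R_{\k},R_A)\in\Df^{\mathrm b}(A)$. So $\Omega=\Phi\Lot_{\k}R_B$. Resolving $\Phi$ and $R_B$ by bounded above complexes of finite free modules over $A$ and $B$ shows that $\Omega\in\Df(C)$.
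\end{proof}

\begin{cor}\label{cor:schemes}
Let $X\to S$ and $Y\to S$ be morphisms of locally noetherian schemes with dualizing complexes. Assume that $S$ is excellent, or that $X\to S$ is flat. If $Z=X\times_SY$ is locally noetherian, then it has a dualizing complex, which is given by \eqref{eq:RC} on fibre products of affine open sets.
\end{cor}
\begin{proof}
Consider triples $\alpha=(\Spec\k_\alpha,\Spec A_\alpha,\Spec B_\alpha)$ of affine open sets of $S,X,Y$, the last two mapping into the first, ordered by inclusion. The sets $Z_\alpha=\Spec C_\alpha$ cover $Z$, and $Z_\alpha\cap Z_{\alpha'}$ is covered by the $Z_\beta$ with $\beta\le\alpha,\alpha'$.

We first make $\Omega_\alpha$ strictly functorial in $\alpha$. Replace the three dualizing complexes by their residual complexes \cite[VI.1]{RD}. These consist of quasi-coherent injectives and are bounded on each affine open set. Let $\wt A_\alpha$ be the functorial semi-free resolution of $A_\alpha$ over $\k_\alpha$, which has one variable for each element of $A_\alpha$ and, at every later stage, one for each cycle to be killed. Given a presheaf $(M_\alpha)$ of DG-modules over $(\wt A_\alpha)$, choose divisible complexes $U_\alpha\supseteq M_\alpha$ as in the construction of adapted resolutions. Then
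\[
M_\alpha\to\prod_{\beta\le\alpha}\Hom_{\mathbb Z}(\wt A_\beta,U_\beta)
\]
is an embedding of presheaves. Its target has $\k_\alpha$-injective components, and inherits any lower bound common to the $M_\beta$ with $\beta\le\alpha$. Starting from $(R_{A_\alpha})$, iterating and totalizing, we get a presheaf $(J_\alpha)$ of adapted resolutions. Thus $\Omega_\alpha=\Hom_{\k_\alpha}(R_{\k_\alpha},J_\alpha)\otimes_{\k_\alpha}R_{B_\alpha}$ is a presheaf of DG-modules over $(E_\alpha)$.

For $\beta\le\alpha$, let $\rho_{\beta\alpha}:C_\beta\otimes_{C_\alpha}R_{C_\alpha}\to R_{C_\beta}$ be the morphism in $\D(C_\beta)$ adjoint to
\[
C_\beta\otimes_{C_\alpha}R_{C_\alpha}\cong E_\beta\Lot_{E_\alpha}R_{C_\alpha}\to E_\beta\Lot_{E_\alpha}\Omega_\alpha\to\Omega_\beta.
\]
These morphisms are transitive, by the uniqueness of adjoints, and invertible, by Lemma \ref{lem:localize}. The complexes $R_{C_\alpha}$ are dualizing, so their negative self-Ext sheaves vanish. By \cite[3.2.2]{BBD}, morphisms between them on $Z_\alpha\cap Z_{\alpha'}$ form a sheaf. Hence the maps $\rho_{\beta\alpha'}^{-1}\rho_{\beta\alpha}$ glue to isomorphisms satisfying the cocycle condition. By \cite[3.2.4]{BBD}, under the same vanishing condition such a gluing datum comes from a complex on $Z$.
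\end{proof}

\begin{rem}
If $\k$ is regular of finite dimension and $R_{\k}\cong\k$, then every complex of flat $\k$-modules is K-flat, so $R_A\sq R_B\cong R_A\Lot_{\k}R_B$. For a field, Theorem \ref{thm:main} is therefore the main affine theorem of \cite[Section 1]{Sh1} with its dimension hypothesis removed. Unlike the proof given there, ours does not use Kawasaki's theorem on Gorenstein presentations.
\end{rem}

\section{Dualizing complexes over fibre products of affine formal schemes}

Let $S$ be a noetherian ring, complete with respect to an ideal $\mf s$. We use the terminology of \cite[Section 2.5]{AJL} and \cite[Section 2]{Sh1}. A \emph{c-dualizing} complex over $S$ is a dualizing complex in the usual sense, and the \emph{t-dualizing} complexes are the images of these under the derived torsion functor $\mathrm{R}\Gamma_{\mf s}$. Derived completion is denoted by $\mathrm{L}\Lambda_{\mf s}$. By \cite[Theorem 3.10]{PSY}, if $T\in\D^{\mathrm b}(S)$ has $\mf s$-torsion cohomology and $\RHom_S(S/\mf s,T)\in\Df(S)$, then $\mathrm{L}\Lambda_{\mf s}T\in\Df^{\mathrm b}(S)$ and $T\cong\mathrm{R}\Gamma_{\mf s}\mathrm{L}\Lambda_{\mf s}T$.

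The following is a variant of \cite[Lemma 2.5.10]{AJL}.

\begin{lem}\label{lem:lift}
Let $T\in\D^+(S)$ have $\mf s$-torsion cohomology, and assume that $\RHom_S(S/\mf s,T)$ is dualizing over $S/\mf s$. Then $T$ is t-dualizing and $\mathrm{L}\Lambda_{\mf s}T$ is c-dualizing.
\end{lem}
\begin{proof}
The Bass numbers of $T$ vanish at primes not containing $\mf s$, and at the other primes they are those of $\RHom_S(S/\mf s,T)$. So the minimal injective resolution of $T$ is bounded. By the result just quoted, $R=\mathrm{L}\Lambda_{\mf s}T$ lies in $\Df^{\mathrm b}(S)$ and $T\cong\mathrm{R}\Gamma_{\mf s}R$. Every maximal ideal $P$ contains $\mf s$. Hence $S$ has finite dimension, since $S/\mf s$ does, and $\RHom_S(\kappa(P),R)\cong\RHom_S(\kappa(P),T)$ is a shift of $\kappa(P)$. So $R$ is dualizing.
\end{proof}

Let $I$ be a finitely generated ideal in an arbitrary ring $C$, and let $\wh C$ be the $I$-adic completion. Since $\wh C/I^n\wh C=C/I^n$, the $I$-torsion modules over $C$ and over $\wh C$ are the same. As in \cite{Sh1}, the $I$-torsion functor therefore has a derived functor $\mathrm{R}\wh\Gamma_I:\D(C)\to\D(\wh C)$. The next lemma is proved in \cite[Section 2.1]{Sh1} for weakly proregular $I$. We assume instead that $\wh C$ is noetherian.

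\begin{lem}\label{lem:torsion}
If $\wh C$ is noetherian and $R\in\D^+(C)$, then
\[
\RHom_{\wh C}(C/I,\mathrm{R}\wh\Gamma_IR)\cong\RHom_C(C/I,R)\quad\text{in }\D(C/I).
\]
\end{lem}
\begin{proof}
If $J$ is an injective $C$-module, then $\Gamma_IJ$ is injective in the category of $I$-torsion modules. Over the noetherian ring $\wh C$ the injective hull of a torsion module is torsion, so $\Gamma_IJ$ is injective over $\wh C$. Now apply the equality $\Hom_{\wh C}(C/I,\Gamma_IJ)=\Hom_C(C/I,J)$ to a bounded below injective resolution of $R$.
\end{proof}

\begin{thm}\label{thm:adic}
Let $\k$ be an excellent ring with a dualizing complex. Let $(A,\mf a)$ and $(B,\mf b)$ be adically complete noetherian $\k$-algebras with c-dualizing complexes $R_A$ and $R_B$. Put $C=A\otimes_{\k}B$ and $I=\mf aC+\mf bC$. Then the completed tensor product $\wh C$ has a dualizing complex if and only if it is noetherian. When it is noetherian,
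\[
T=\mathrm{R}\wh\Gamma_I\,\RHom_{A\Lot_{\k}B}(C,R_A\sq R_B)
\]
is t-dualizing over $\wh C$, and $\mathrm{L}\Lambda_{I\wh C}(T)$ is c-dualizing.
\end{thm}
\begin{proof}
Assume that $\wh C$ is noetherian. Then so is $C/I=A/\mf a\otimes_{\k}B/\mf b$. Choose pseudo-finite semi-free DG-algebra resolutions $\wt A\to\wt A_1\to A/\mf a$ and $B\to\wt B_1\to B/\mf b$, and put $E_1=\wt A_1\otimes_{\k}\wt B_1$. By Lemma \ref{lem:torsion}, adjunction and Lemma \ref{lem:cotensor}(2),
\begin{align*}
\RHom_{\wh C}(C/I,T)&\cong\RHom_E(C/I,R_A\sq R_B)\\
&\cong\RHom_{E_1}\bigl(C/I,\;\RHom_A(A/\mf a,R_A)\sq\RHom_B(B/\mf b,R_B)\bigr).
\end{align*}
The map $E_1\to\wt A_1\otimes_{\k}B/\mf b$ is a quasi-isomorphism. So the last complex is dualizing over $C/I$, by Theorem \ref{thm:main} for $A/\mf a$ and $B/\mf b$. Lemma \ref{lem:lift} finishes the proof.
\end{proof}

\begin{rem}
Lyu \cite{Ly} proved that an adically complete noetherian ring has a dualizing complex if its quotient by an ideal of definition does. The existence statement in Theorem \ref{thm:adic} can also be deduced from that result and Theorem \ref{thm:main}.
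\end{rem}

\section{Counterexamples over more general bases}

Our examples use rings defined by transcendental power series. The method goes back to Akizuki and Nagata, and the proof of the noetherian property through flatness follows Heinzer, Rotthaus and Wiegand \cite{HRW}.

Let $F$ be a field, and let $\tau_1,\dots,\tau_n\in xF[[x]]$ be algebraically independent over $F(x)$. Let $G$ be a nonzero quotient of $F[y_1,\dots,y_n]$, and let $G_0\to G$ be a flat map of $F$-algebras, where $G_0$ is $F$ or a polynomial ring $F[s]$. Put $H=F[[x]]\otimes_FG$, and define
\[
\theta:G_0[x^{\pm1},z_1,\dots,z_n]\to H[1/x],\quad z_i\mapsto y_i+\tau_i,\qquad\qquad\Sigma=\theta^{-1}(H).
\]
When $G_0=F$ we write $\Sigma=\Sigma(G)$. A surjection $G\to G'$ gives an inclusion $\Sigma(G)\subseteq\Sigma(G')$.

\begin{lem}\label{lem:sigma}
The ring $\Sigma$ is a noetherian domain of finite Krull dimension, with $\Sigma[1/x]=G_0[x^{\pm1},z]$ and $\Sigma/x^m\Sigma\cong H/x^mH$ for all $m$. If $G$ is regular, then so is $\Sigma$.
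\end{lem}
\begin{proof}
The description of $\Sigma[1/x]$ is clear. The map $\Sigma/x\Sigma\to H/xH=G$ is injective by the definition of $\Sigma$, and surjective since it takes $z_i$ to $y_i$. As $x$ is a nonzerodivisor on $\Sigma$ and on $H$, the map is bijective modulo every $x^m$.

The map $\theta$ is flat, since it factors as
\[
G_0[x^{\pm1},z]\to G[x^{\pm1},z]\cong F[x^{\pm1},\tau]\otimes_FG\to F((x))\otimes_FG.
\]
So $\Tor^\Sigma_{>0}(H,M)=0$ if $x$ is invertible on $M$. The same holds if $M$ is $x$-power torsion, because $H\Lot_\Sigma\Sigma/x\Sigma\cong\Sigma/x\Sigma$. For any $M$ the kernel and cokernel of $M\to M[1/x]$ are $x$-power torsion, so $H$ is flat over $\Sigma$. Hence the noetherian ring $H\times\Sigma[1/x]$ is faithfully flat over $\Sigma$, and $\Sigma$ is noetherian. The remaining claims follow from the descriptions of $\Sigma[1/x]$ and $\Sigma/x\Sigma$.
\end{proof}

We will use the following observation several times:
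\begin{itemize}
\item[$(*)$] A map of $F[x]$-modules without $x$-torsion is bijective if it is bijective modulo $x$ and after inverting $x$.
\end{itemize}
Indeed, such a map is injective, and its cokernel is $x$-power torsion with no nonzero element killed by $x$.

\begin{lem}\label{lem:sigma-tensor}
Let $G_1,G_2$ be quotients of $G$ with $G_1\otimes_GG_2\ne0$ and $\Tor^G_1(G_1,G_2)=0$. Then
\[
\Sigma(G_1)\otimes_{\Sigma(G)}\Sigma(G_2)\cong\Sigma(G_1\otimes_GG_2).
\]
\end{lem}
\begin{proof}
The kernel of $x$ on the left side is a quotient of $\Tor_1^{\Sigma(G)}(\Sigma(G_1),G_2)\cong\Tor^G_1(G_1,G_2)=0$. Now apply $(*)$.
\end{proof}

\begin{rem}
Take $G=F[y_1,y_2]$ and $G_i=G/(y_i)$. Then $\Sigma(G)=F[x,z_1,z_2]$ is excellent, and $\Sigma(G_1)\otimes_{\Sigma(G)}\Sigma(G_2)$ is noetherian. Neither factor is flat over the base, as one sees modulo $x$. Neither is essentially of finite type, since the dimension formula fails at the origin. So Theorem \ref{thm:main} does cover such situations.
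\end{rem}

The proof of Theorem \ref{thm:tor} rests on the rigidity of Tor. To break it we place a hypersurface over which Tor is not rigid inside a formal fibre of the base. The resulting tensor product has the pathology discovered by Ferrand and Raynaud \cite{FR}.

\begin{thm}\label{thm:ex1}
For every field $F$ there are local maps $\k\to A$ and $\k\to B$ of regular local $F$-algebras such that $A\otimes_{\k}B$ is a noetherian domain of finite Krull dimension which has no dualizing complex.
\end{thm}
\begin{proof}
Take $n=6$, and write $P=F[u,v,w_1,w_2,a,b]$ for the polynomial ring in the $y_i$. Put
\[
g=vw_1-uw_2-ab,\qquad G=P/(g),
\]
\[
G_1=P/(w_1,w_2,a),\qquad G_2=P/(w_1-u^2,\;w_2-uv,\;b).
\]
Both $G_1$ and $G_2$ are polynomial rings and quotients of $G$, and
\[
G_3:=G_1\otimes_GG_2=F[u,v]/(u^2,uv).
\]
The relations among the generators $w_1,w_2,a$ of $\mf p=\ker(G\to G_1)$ are generated by the Koszul relations and $(v,-u,-b)$. In $G_2=F[u,v,a]$ the generators become $u^2,uv,a$, and the relations become the Koszul relations and $(v,-u,0)$. These generate all relations among the three monomials. So $\mf p\otimes_GG_2\to G_2$ is injective, that is, $\Tor^G_1(G_1,G_2)=0$. The rings $A=\Sigma(G_1)$ and $B=\Sigma(G_2)$ are regular, and $A\otimes_{\Sigma(G)}B\cong\Sigma(G_3)$ by Lemma \ref{lem:sigma-tensor}.

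Let $\k$ be the ring $\Sigma$ attached to the flat map $F[s]\to P$, $s\mapsto g$. It is regular, and setting $s=0$ defines a map $\k/s\k\to\Sigma(G)$. The image $g$ of $s$ in $\k/x\k=P$ is a nonzerodivisor, so $\k/s\k$ has no $x$-torsion. By $(*)$, $\k/s\k\cong\Sigma(G)$. Therefore $C=A\otimes_{\k}B\cong\Sigma(G_3)$ is a noetherian domain of finite dimension.

Let $\mf m\subseteq C$ be the preimage of $(u,v)\subseteq G_3$. By Lemma \ref{lem:sigma}, the completion of $C_{\mf m}$ is $F[[x,u,v]]/(u^2,uv)$. This ring has the embedded prime $(u,v)$, which by flatness lies over the zero ideal of $C$. So the generic formal fibre of $C_{\mf m}$ is not Cohen--Macaulay. A local ring with a dualizing complex has Gorenstein formal fibres \cite[V.10]{RD}, so $C_{\mf m}$ has none. Finally, localize $\k,A,B$ at the contractions of $\mf m$. This replaces $C$ by a localization which still has $C_{\mf m}$ as a local ring.
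\end{proof}

\begin{rem}
In this example the base is regular and $\Omega\cong E$ for the obvious dualizing complexes. By Lemma \ref{lem:dualizing}, $E$ cannot be noetherian. So quasi-excellence cannot be omitted from Theorem \ref{thm:tor} either.
\end{rem}

The second example glues closed points of different heights, in the manner of Nagata \cite[Appendix, Example 2]{Na}. The gluing of dualizing complexes in it is a simple case of a construction of Ogoma \cite{Og}.

\begin{thm}\label{thm:ex2}
There are maps $\k\to A$ and $\k\to B$ of excellent rings of finite Krull dimension such that $A$ and $B$ have dualizing complexes, while $A\otimes_{\k}B$ is noetherian and has none.
\end{thm}
\begin{proof}
Let $F$ have characteristic zero, and take $G=F[y]/(y_1,\dots,y_n)=F$. We obtain regular domains
\[
\Sigma_{\tau_1,\dots,\tau_n}=F[x^{\pm1},\tau_1,\dots,\tau_n]\cap F[[x]];
\]
for $n=0$ this is $F[x]$. They are excellent. Indeed, each local ring is essentially of finite type over $F$ or is a discrete valuation ring of characteristic zero. Moreover, a domain finite over such a ring is either a field or of finite type over $F$ after inverting $x\ne0$, so it is generically regular. Each of these rings has two marked $F$-points: $x=0$, of height $1$, and $x=1$, $\tau=0$, of height $n+1$.

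For two such rings let $\Sigma\vee\Sigma'=\Sigma\times_{F\times F}\Sigma'$ be obtained by gluing the marked points. It is noetherian, and it is excellent because its irreducible components are. We claim that it has a dualizing complex if $n=n'$. In that case $\RHom_\Sigma(F\times F,\Sigma)$ and $\RHom_{\Sigma'}(F\times F,\Sigma')$ are both isomorphic to $R_0=F[-1]\oplus F[-n-1]$. Let $R$ be the cone of the map $R_0\to\Sigma\oplus\Sigma'$ given by the two trace maps. It is clearly dualizing away from the marked points. At a marked point of height $h$, let $S=\wh\Sigma\times_F\wh\Sigma'$ be the completed local ring. Dualizing the exact sequence $0\to S\to\wh\Sigma\oplus\wh\Sigma'\to F\to0$ exhibits a dualizing complex of $S$ as the cone of a map $F[-h]\to\wh\Sigma\oplus\wh\Sigma'$ whose components are trace maps. These are unique up to nonzero scalars, so this cone is isomorphic to the base change of $R$ to $S$. The claim follows from the criterion recalled before Lemma \ref{lem:dualizing}.

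Now put
\[
\k=F[x]\vee\Sigma_{\tau_1},\qquad A=\Sigma_{\tau_1}\vee\Sigma_{\tau_1},\qquad B=\Sigma_{\tau_2}\vee\Sigma_{\tau_1}.
\]
The structure maps are the inclusions on the first components and the identity on the second. By the claim, $A$ and $B$ have dualizing complexes. Tensoring a component of $A$ with a component of $B$ gives four quotients of $C=A\otimes_{\k}B$ by finitely generated ideals, and their spectra cover $\Spec C$. One is $\Sigma_{\tau_1}\otimes_{F[x]}\Sigma_{\tau_2}$, which is $\Sigma_{\tau_1,\tau_2}$ by $(*)$. Another is $\Sigma_{\tau_1}$. The two mixed ones are $F\times F[\tau_1]$ and $F\times F[\tau_2]$. All four are noetherian, so every prime of $C$ is finitely generated, and $C$ is noetherian by Cohen's theorem.

The two marked points $P_0,P_1$ of $\Spec C$ lie on both $\Spec\Sigma_{\tau_1,\tau_2}$ and $\Spec\Sigma_{\tau_1}$. A dualizing complex would give a codimension function $\delta$ on $\Spec C$ \cite[V.7]{RD}. Computing on the first of these closed subsets gives $\delta(P_1)-\delta(P_0)=2$, and computing on the second gives $\delta(P_1)-\delta(P_0)=1$. So $C$ has no dualizing complex.
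\end{proof}

\end{document}
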